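# An Area Gap between the Optical Images of Kerr Black Holes and Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the central dark region in the image of a compact object of mass $M$ illuminated by a thin accretion disk that reaches the object. For a Kerr black hole, we prove that its area is less than $32M^2$ at every spin and inclination. This constant is within $3\%$ of the best possible one. For an opaque static star of radius $R$ seen at inclination $\theta_o$, we prove that the area is at least $4\pi MR+\pi R(R-2M)\cos\theta_o$. Hence every such star with $R\ge 8M/\pi\approx2.55M$ has a larger dark region than every Kerr black hole of the same mass, even when the two are seen at different inclinations. This range contains all static neutron stars allowed by the causal limit on compactness. For $R\ge4M$ we determine the infimum of the stellar area over all inclinations exactly. We also separate black holes from rotating stars with a Kerr exterior and $R\ge4.52M$. The derivation is analytic and does not depend on the equation of state, the emissivity profile or the velocity of the accreting matter.

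## 1 Introduction

The matter in the core of a neutron star is denser than an atomic nucleus, and its equation of state is still uncertain. A given mass is therefore compatible with a range of radii. Causality limits this range from below. Integrating the equilibrium equations with the stiffest causal matter gives $R\ge2.82M$ for static fluid stars [1, 2]. The surface can thus lie close to the photon sphere, and it is natural to ask whether an image can always tell such a star from a black hole.

The Event Horizon Telescope [3] has drawn attention to the dark center of black hole images. When an equatorial disk extends to the horizon, this region is formed by the rays that reach the horizon without crossing the disk. It was studied by Dokuchaev and Nazarova [4] and named the inner shadow by Chael, Johnson and Lupsasca [5]. Its size in the Kerr spacetime is known from numerical ray tracing and from fitting formulas [5, 6]. The size inequalities of Refs. [7, 8] concern the much larger region inside the critical curve, whose area is $27\pi M^2$ for a Schwarzschild black hole.

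Yang and Zeng [9] computed the thin-disk images of four polytropic neutron stars with absorbing surfaces. They compared one of them with a Schwarzschild black hole of equal mass and found that the black hole has the smaller dark region. The comparison has since been repeated for thick disks [10], polarized emission [11] and anisotropic stars [12]. These studies are numerical and treat selected stellar models. The thin-disk comparisons in Refs. [9, 12] also use a nonrotating black hole seen at the same inclination as the star. For an unidentified source, the spin and inclination are unknown, and both matter. Spin displaces and deforms the inner shadow, while a nearly edge-on disk covers almost half of a star.

This paper removes these restrictions. We show that the dark areas of all Kerr black holes lie below $32M^2$, and that those of all static stars obeying the causal limit lie above $35.4M^2$. The main step is the bound for black holes. To our knowledge, no bound of this kind has been proved for the Kerr inner shadow. For stars, we use the approximate light-bending relation of Beloborodov [13], which we prove to be an exact one-sided inequality.

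Section 2 describes the light rays and defines the dark region. Section 3 bounds its area from below for stars. Section 4 bounds it from above for black holes and compares the two cases. Section 5 discusses the results, and Appendix A verifies the polynomial estimates used in Section 4. Units are chosen so that $G=c=1$.

## 2 Exterior Geometry and Light Rays

We use the emission model of Ref. [9]. The source is a geometrically thin disk that fills the equatorial plane outside the object. A ray ends when it meets the stellar surface or the horizon. Rays never enter the star, so the equation of state affects them only through the surface and the exterior metric. For a static spherical star, this metric is exactly Schwarzschild, and only $M$ and $R$ enter.

To treat all cases together, we take the Kerr metric with $0\le a\le M$. The observer is at infinity, at inclination $0\le\theta_o<\pi/2$. We write $s_o=\sin\theta_o$ and $c_o=\cos\theta_o$, and use Bardeen's screen coordinates $(\alpha,\beta)=b(\cos\chi,\sin\chi)$. The conserved quantities of a ray are [5, 14]

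$$
\lambda=-\alpha s_o,\qquad \eta=\beta^2+(\alpha^2-a^2)c_o^2 .
$$

Let $u=\cos\theta$, and let a dot denote differentiation with respect to Mino time $\tau$, measured backward from the observer. The geodesic equations are

$$
\dot r^2=\mathcal R(r)=r^4-\omega^2r^2+2MKr-a^2\eta,\qquad \dot u^2=\eta-\omega^2u^2-a^2u^4, \tag{1}
$$

with $u(0)=c_o$ and $\dot u(0)=\beta s_o$. Here

$$
\omega^2=b^2-a^2(1+c_o^2),\qquad K=\eta+(\lambda-a)^2=(\alpha+as_o)^2+\beta^2\ge0, \tag{2}
$$

and $\omega^2$ may be negative. The angular equation can also be written as

$$
\dot u^2=\beta^2s_o^2+(c_o^2-u^2)(b^2-a^2+a^2u^2),\qquad \ddot u=-(\omega^2+2a^2u^2)\,u. \tag{3}
$$

The **dark region** is the set of screen points whose rays reach the object without first crossing the equatorial plane. We denote its area by $\mathcal A$. A source at distance $d$ then has a dark solid angle $\mathcal A/d^2$.

Up to a set of zero area, these are all the rays that miss the disk. Indeed, the rays that are neither captured nor scattered form the critical curve. Along a scattered ray $K>0$, and $y=1/r$ obeys

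$$
\ddot y=-(\omega^2-3MKy+2a^2\eta y^2)\,y .
$$

Since $\eta\le K$ and $r>M\ge a$, the bracket is smaller than $\omega^2$. By Eq. (3) and the Sturm comparison theorem, $u$ vanishes between the two zeros of $y$, so the ray crosses the disk. Thus $\mathcal A$ is the same for every disk that shines throughout the equatorial plane, whatever its emissivity and velocity.

Finally, we define $\psi(\chi)\in(0,\pi)$ by

$$
\cot\psi=-\tan\theta_o\sin\chi. \tag{4}
$$

For $a=0$, this is the angle that a ray sweeps in its orbital plane before it first meets the equator. For $a\neq0$, it is an auxiliary variable. It satisfies $\psi(\pi-\chi)=\psi(\chi)$ and $\psi(-\chi)=\pi-\psi(\chi)$, and direct integration gives

$$
\int_0^{2\pi}\cos\psi\,d\chi=0,\qquad \int_0^{2\pi}\cos^2\psi\,d\chi=2\pi(1-c_o). \tag{5}
$$

## 3 Dark Region of a Neutron Star under a Thin Accretion Disk

Consider first a static star with $R>2M$. Let $C=M/R$ be its compactness, and put $b_R=R/\sqrt{1-2C}$. Along the incoming part of a ray with $b>0$, set $z=b/r$. A prime denotes differentiation with respect to the swept angle $\varphi$. Then $z'\ge0$ and

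$$
z'^2=1-z^2\left(1-\frac{2M}r\right),\qquad z''=-z\left(1-\frac{3M}r\right).
$$

We introduce

$$
Y=\frac{1-z'}{1-2M/r}=\frac{z^2}{1+z'},
$$

which vanishes at infinity. Beloborodov's approximation is $Y\approx1-\cos\varphi$ [13]; see also Ref. [15]. We need the sign of its error at all angles.

The first expression for $Y$ gives $Y(1-3M/r)=\tfrac32(1-z')-\tfrac12Y$. Differentiating the second expression, we then obtain

$$
Y'=\frac{z\,[(1+z')+(2-Y)]}{2(1+z')}. \tag{6}
$$

In particular, $Y'>0$ at $Y=2$. If $Y<2$ at some point, it has therefore been below $2$ all along the ray. On this part of the ray, the arithmetic–geometric mean inequality and $z^2=(1+z')Y$ turn Eq. (6) into $Y'\ge\sqrt{Y(2-Y)}$. Integration gives

$$
\varphi\le\arccos(1-Y)\qquad\text{wherever } Y<2. \tag{7}
$$

With $[t]_+=\max(t,0)$, define

$$
b_0(\chi)^2=b_R^2\left\{1-\big[2C+(1-2C)\cos\psi\big]_+^2\right\}. \tag{8}
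$$

We claim that every ray with $0<b<b_0(\chi)$ is dark. First, it reaches the surface. For $R\ge3M$, this follows from $b<b_R$. For $R<3M$, the expression in square brackets is at least $4C-1>0$, so $b^2<8MR<27M^2$ and the ray has no turning point. Second, at the surface we have

$$
z'=\sqrt{1-b^2/b_R^2}>2C+(1-2C)\cos\psi,
$$

which means $Y<1-\cos\psi<2$. By Eq. (7), the ray arrives with $\varphi<\psi$, before it meets the disk.

It follows that $\mathcal A\ge\frac12\int_0^{2\pi}b_0^2\,d\chi$. Dropping the positive part in Eq. (8) can only lower this integral, and Eq. (5) gives

$$
\mathcal A\ge\pi b_R^2\left[1-4C^2-(1-2C)^2(1-c_o)\right]=4\pi MR+\pi R(R-2M)c_o .
$$

For $R\ge4M$ we can say more. The function

$$
h(t)=[2C+(1-2C)t]_+^2+[2C-(1-2C)t]_+^2
$$

is convex on $[0,1]$, with $h(0)=8C^2<1$ and $h(1)=1$. Hence

$$
b_0(\chi)^2+b_0(-\chi)^2=b_R^2\,[2-h(|\cos\psi|)]\ge b_R^2,
$$

and $\mathcal A\ge\pi b_R^2/2$. Conversely, a dark ray has $b\le b_R$. It also has $b\le R\psi$, because $z'\le1$. As $\theta_o\to\pi/2$, the angle $\psi$ tends to zero on the lower half of the screen, so $\mathcal A\to\pi b_R^2/2$. We have proved the following.

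**Theorem 1.** *For every opaque static spherical star with $R>2M$,*

$$
\mathcal A\ge4\pi MR+\pi R(R-2M)\cos\theta_o. \tag{9}
$$

*If $R\ge4M$, then also*

$$
\frac{\pi R^3}{2(R-2M)}\le\mathcal A\le\frac{\pi R^3}{R-2M}, \tag{10}
$$

*and the lower bound in Eq. (10) is the exact infimum over inclinations.*

The exterior of a rotating star depends on its multipole moments. As a model, we take a Kerr exterior and an opaque body that contains the Boyer–Lindquist region $r\le R$, with $R$ outside the horizon radius. We compare each ray with the ray that has the same $a$, $\theta_o$, $\alpha$ and $\beta$, but $M=0$.

By Eq. (1), the two rays have the same $u(\tau)$, and the mass adds the nonnegative term $2MKr$ to $\mathcal R$. If the ray with $M=0$ reaches $r=R$ before the equator, the Kerr ray therefore does so as well.

For $M=0$, space is flat, and $r=R$ is a spheroid with polar radius $R$ and equatorial radius $\sqrt{R^2+a^2}$. Its dark region is the projection of its upper half. This projection consists of half of the outline ellipse and half of the projected equatorial section. Adding their areas gives the next result.

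**Theorem 2.** *For an opaque body containing $r\le R$ in a Kerr exterior,*

$$
\mathcal A\ge\frac\pi2\left[\sqrt{(R^2+a^2)(R^2+a^2c_o^2)}+(R^2+a^2)c_o\right]\ge\frac{\pi R^2}{2}. \tag{11}
$$

## 4 Dark Region of a Kerr Black Hole and Comparison with Neutron Stars

We now set $M=1$. Let $T_\theta$ be the Mino time of the first equatorial crossing, and let $T_r$ be the Mino time needed to reach the horizon. Either may be infinite. A dark ray has no radial turning point outside the horizon and satisfies $T_r\le T_\theta$. We will bound the two times separately and then integrate the resulting inequality over the screen.

**The angular time.** Define

$$
j(\psi)=\begin{cases}\sin^2\psi,&0<\psi\le\pi/2,\\[2pt] 1-\dfrac{\sin\psi\cos\psi}{\psi},&\pi/2\le\psi<\pi.\end{cases}
$$

We show that every ray obeys

$$
\frac1{T_\theta^2}\ge\frac{b^2-a^2j(\psi)}{\psi^2}. \tag{12}
$$

We may assume $b^2>a^2j$. Put $w=u/c_o$ and $\sigma=\beta\tan\theta_o=-b\cot\psi$. For $0\le w\le1$, Eq. (3) gives

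$$
\dot w^2\ge\sigma^2+(1-w^2)(b^2-a^2). \tag{13}
$$

Suppose first that $\psi\le\pi/2$. Then $u$ starts to decrease, since either $\dot u(0)<0$, or $\dot u(0)=0$ and $\ddot u(0)=-(b^2-a^2s_o^2)c_o<0$. Using $1-w^2\le\sin^2\psi\,(\csc^2\psi-w^2)$ in Eq. (13), we find

$$
\dot w^2\ge(b^2-a^2\sin^2\psi)(\csc^2\psi-w^2).
$$

Integration from $w=1$ to $w=0$ gives Eq. (12).

Suppose next that $\psi>\pi/2$. Then $\sigma>0$, and $\Omega=\sqrt{b^2-a^2}$ is positive. While $u\ge c_o$, Eq. (3) gives $\ddot u\le-\Omega^2u$. The phase $\xi=\arctan(\dot u/\Omega u)$ therefore satisfies $\dot\xi\le-\Omega$. It starts at $\xi_0=\arctan(\sigma/\Omega)$ and equals $-\xi_0$ when $u$ returns to $c_o$, so this excursion lasts at most $2\xi_0/\Omega$. By Eq. (13), the remaining descent lasts at most $(\pi/2-\xi_0)/\Omega$. Hence $\Omega T_\theta\le\pi/2+\xi_0$.

Write $k=b/\Omega$ and $\rho=j-1\in(0,1)$. The function $\xi_0=\arctan(-k\cot\psi)$ is concave in $k>0$. At $k=1$, it has value $\psi-\pi/2$ and slope $\rho\psi$. By this concavity and the convexity of the square,

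$$
\Omega^2T_\theta^2\le\psi^2[1+\rho(k-1)]^2\le\psi^2[1+\rho(k^2-1)]=\psi^2\left(1+\frac{\rho a^2}{\Omega^2}\right).
$$

Since $(1+t)^{-1}\ge1-t$ for $t\ge0$, we obtain $\psi^2/T_\theta^2\ge\Omega^2-\rho a^2$. This is Eq. (12).

**The radial time.** Let $\delta=1-\sqrt{1-a^2}\in[0,1]$. The horizon is at $r=2-\delta$, and $a^2=\delta(2-\delta)$. The variable $x=1/(r+\delta)$ maps the exterior onto $(0,1/2)$ for every spin, and

$$
T_r=\int_0^{1/2}\frac{dx}{\sqrt Q},\qquad Q=x^4\,\mathcal R(1/x-\delta).
$$

We choose the weight

$$
v(x)=\tfrac43\left[1+24x^2(1-2x)\right],\qquad\int_0^{1/2}v\,dx=1 .
$$

Hölder's inequality, applied to $v=(v^3Q)^{1/3}(Q^{-1/2})^{2/3}$, gives

$$
\frac1{T_r^2}\le\int_0^{1/2}v^3Q\,dx=n_4-n_2\omega^2+2n_1K-n_0a^2\eta, \tag{14}
$$

where

$$
n_k=\int_0^{1/2}v^3x^{4-k}(1-\delta x)^k\,dx .
$$

The right side of Eq. (14) is quadratic in the screen coordinates, and each $n_k$ is a polynomial in $\delta$. We will use the combinations

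$$
\begin{aligned}
&\gamma=n_2-2n_1,\qquad \gamma_1=\gamma+n_0a^2,\qquad E_0=n_4+a^2(n_2+2n_1+\pi^{-2}),\\
&p=\pi^{-2}+\gamma,\qquad p_\alpha=p+n_0a^2c_o^2,\qquad p_\beta=p+n_0a^2 .
\end{aligned} \tag{15}
$$

Put $\Gamma_1=\pi^2\gamma_1$. Appendix A shows that, for all $0\le\delta\le1$,

$$
p>0,\qquad E_0>0,\qquad 0<\gamma_1<0.46,\qquad 4n_1^2<0.46\,p, \tag{16}
$$

$$
(1+\Gamma_1)^2\left(1+\frac{2.8\,a^2}{E_0}\right)<9, \tag{17}
$$

$$
(E_0+0.46\,a^2)^2<415\,p\,p_\beta. \tag{18}
$$

**The area.** For a dark ray, the right side of Eq. (12) cannot exceed the right side of Eq. (14). Substituting Eq. (2), we find

$$
(\psi^{-2}+\gamma_\chi)\,b^2-2Bb\cos\chi\le E+\frac{a^2e(\psi)}{\psi^2},
$$

where

$$
\gamma_\chi=\gamma+n_0a^2(\sin^2\chi+c_o^2\cos^2\chi),\qquad B=2n_1as_o,
$$

$$
E=E_0+a^2c_o^2\gamma_1,\qquad e(\psi)=j(\psi)-\psi^2/\pi^2\ge0 .
$$

The coefficient of $b^2$ is at least $p>0$. At fixed $\chi$, define

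$$
f(\psi)=\frac{\psi^2}{1+\gamma_\chi\psi^2},\qquad F(\psi)=Ef(\psi)+\frac{a^2e(\psi)}{1+\gamma_\chi\psi^2}.
$$

The dark region is then contained in

$$
b\le Bf\cos\chi+\sqrt{B^2f^2\cos^2\chi+F}.
$$

We square this radius and integrate over $\chi$. The cross term cancels under $\chi\to\pi-\chi$, and the remaining terms can be paired under $\chi\to-\chi$. Let $\psi_1\le\pi/2$ and $\psi_2=\pi-\psi_1$ be the two values of $\psi$ at $\pm\chi$. Then

$$
\mathcal A\le\frac12\int_0^\pi\Big\{F(\psi_1)+F(\psi_2)+2B^2\cos^2\chi\,\big[f(\psi_1)^2+f(\psi_2)^2\big]\Big\}\,d\chi. \tag{19}
$$

Next we eliminate $\psi_1$ and $\psi_2$. Put

$$
\Gamma=\pi^2\gamma_\chi\in(-1,\Gamma_1],\qquad D=(1+\gamma_\chi\psi_1^2)(1+\gamma_\chi\psi_2^2)>0 .
$$

A direct calculation, followed by $\psi_1\psi_2\le\pi^2/4$, gives

$$
f(\pi)-f(\psi_1)-f(\psi_2)=\frac{\psi_1\psi_2\,[2-\gamma_\chi\psi_1\psi_2(2+\Gamma)]}{(1+\Gamma)D}
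\ge\frac{\psi_1\psi_2\,[9-(1+\Gamma_1)^2]}{4(1+\Gamma_1)D}. \tag{20}
$$

The last expression is positive by Eq. (17). In particular, $f(\psi_1)^2+f(\psi_2)^2\le f(\pi)^2$.

The elementary inequality $\sin\psi_1\le4\psi_1\psi_2/\pi^2$ and the Cauchy–Schwarz inequality give

$$
\begin{aligned}
e(\psi_1)+e(\psi_2)&=\sin\psi_1\left(\sin\psi_1+\frac{\cos\psi_1}{\psi_2}\right)+\frac{2\psi_1\psi_2}{\pi^2}\\
&\le\frac{4\sqrt{1+4/\pi^2}+2}{\pi^2}\,\psi_1\psi_2<0.7\,\psi_1\psi_2 .
\end{aligned}
$$

The two terms containing $e$ therefore contribute at most $0.7a^2(1+\Gamma_1)\psi_1\psi_2/D$ to $F(\psi_1)+F(\psi_2)$. By Eq. (17) and $E\ge E_0$, this is less than $E$ times the last expression in Eq. (20). Hence

$$
F(\psi_1)+F(\psi_2)\le Ef(\pi).
$$

Since $1/f(\pi)=p_\alpha\cos^2\chi+p_\beta\sin^2\chi$, Eq. (19) becomes

$$
\mathcal A\le\frac12\int_0^\pi\left[Ef(\pi)+2B^2\cos^2\chi\,f(\pi)^2\right]d\chi=\frac\pi2\,\frac{E+B^2/p_\alpha}{\sqrt{p_\alpha p_\beta}}. \tag{21}
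$$

Finally, $p_\alpha\ge p$, and Eq. (16) gives

$$
E+\frac{B^2}{p_\alpha}\le E_0+a^2\left(c_o^2\gamma_1+s_o^2\,\frac{4n_1^2}{p}\right)\le E_0+0.46\,a^2 .
$$

By Eq. (18), $\mathcal A<\frac\pi2\sqrt{415}$, which is less than $32$ because $415\pi^2<4096$. Restoring the mass, we have proved the following.

**Theorem 3.** *For every Kerr black hole with $0\le a\le M$ and every inclination $0\le\theta_o<\pi/2$,*

$$
\mathcal A<32M^2. \tag{22}
$$

The constant is close to optimal. For $a=0$ and $\theta_o\to\pi/2$, the angle $\psi$ tends to $\pi$ on the upper half of the screen and to $0$ on the lower half. The dark region tends to a half disk. Its radius $b_*$ is the impact parameter of the ray that reaches the horizon after sweeping the angle $\pi$. The known value $b_*\approx4.457M$ [4, 16] gives an area of about $31.2M^2$. The bound (22) exceeds this by less than $3\%$.

**Comparison with neutron stars.** Theorems 1–3 now give the main result.

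**Theorem 4.** *An opaque static spherical star with $R\ge8M/\pi$ has a strictly larger dark area than every Kerr black hole of the same mass. The same holds for an opaque body containing $r\le R$ in a Kerr exterior if $R\ge8M/\sqrt\pi$. The inclinations and spins of the two objects may be chosen independently.*

Table 1 lists the resulting bounds. The causal limit $R\ge2.82M$ is taken from Ref. [2]. It is needed only to place all static fluid neutron stars inside the range of Theorem 4.

**Table 1.** Bounds on the dark area, valid at every inclination.

| Object | $\mathcal A/M^2$ | From |
|---|---|---|
| Kerr black hole, any spin | $<32$ | Eq. (22) |
| Rotating star with Kerr exterior, $R\ge4.52M$ | $>32$ | Eq. (11) |
| Static star, $R\ge2.82M$ | $>35.4$ | Eq. (9) |
| Static star, $R\ge4M$ | $\ge16\pi\approx50.3$ | Eq. (10) |
| Each of the four stars of Ref. [9], $R>7.12M$ | $>110$ | Eq. (10) |

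The gap allows for some uncertainty in the mass. Suppose that $M/d$ is known only to lie in an interval. Black holes and static stars with $R\ge4M$ still have disjoint ranges of dark solid angle if the ratio of the endpoints is at most $\sqrt{\pi/2}\approx1.25$. For all causal static stars, a ratio of $1.05$ suffices.

Once a static star is identified, the same measurement constrains its equation of state without knowledge of the inclination. Equation (9) gives $R\le\mathcal A/(4\pi M)$. For $R\ge4M$, Eq. (10) gives $\mathcal A/\pi\le R^3/(R-2M)\le2\mathcal A/\pi$.

## 5 Concluding Remarks

The numerical comparison of Ref. [9] showed that one polytropic star has a larger dark region than a Schwarzschild black hole of equal mass at equal inclination. We have proved that this holds, with a finite gap, for all static stars within the causal limit, all black hole spins and all pairs of inclinations. The criterion uses a single area and does not require resolving a photon ring. Two departures from the disk model only strengthen it. A gap between the disk and the star can only enlarge the stellar dark region, and additional emission around the black hole can only reduce its dark region.

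The criterion does require the mass-to-distance ratio, a dark stellar surface, and black hole emission that extends to the horizon. This emission is strongly redshifted near the edge of the inner shadow, so locating the edge needs a high dynamic range [5]. The angular resolution needed for stellar-mass objects is also far beyond present instruments.

Two questions remain open. We have not proved that the supremum of the Kerr area is exactly the edge-on Schwarzschild value, only that it lies between that value, about $31.2M^2$, and $32M^2$. In addition, Theorem 2 assumes a Kerr exterior, and a rapidly rotating star would require a treatment of its own quadrupole moment.

## Appendix A. Estimates of the Polynomial Coefficients

This appendix verifies Eqs. (16)–(18). Let $m_k=\int_0^{1/2}v^3x^k\,dx$. Expanding $v^3$ and using the beta integral, we obtain

$$
m_k=\frac{2^{5-k}}{27}\left[\frac1{k+1}+\frac{18}{(k+3)(k+4)}+\frac{216}{(k+5)(k+6)(k+7)}+\frac{1296}{(k+7)(k+8)(k+9)(k+10)}\right].
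$$

To six decimals,

$$
(m_0,\dots,m_4)=(4.486772,\ 1.307552,\ 0.435851,\ 0.156162,\ 0.058782).
$$

The coefficients in Eq. (14) are

$$
\begin{aligned}
&n_0=m_4,\qquad n_1=m_3-m_4\delta,\qquad n_2=m_2-2m_3\delta+m_4\delta^2,\\
&n_4=m_0-4m_1\delta+6m_2\delta^2-4m_3\delta^3+m_4\delta^4 .
\end{aligned}
$$

We substitute these and $a^2=2\delta-\delta^2$ into Eq. (15). The quadratic terms in $p_\beta$ and $\gamma_1$ cancel exactly, as does the quartic term in $E_0$. With an error below $10^{-5}$ in each coefficient,

$$
\begin{aligned}
2n_1&=0.31232-0.11756\,\delta,\\
\gamma_1&=0.12353-0.07720\,\delta,\\
p&=0.22485-0.19476\,\delta+0.05878\,\delta^2,\\
p_\beta&=0.22485-0.07720\,\delta,\\
E_0&=4.48677-3.53121\,\delta+0.90583\,\delta^2-0.07720\,\delta^3 .
\end{aligned}
$$

Rounding in the safe direction gives, on $0\le\delta\le1$,

$$
\begin{aligned}
0<2n_1&\le0.3124-0.1175\,\delta,\\
p&\ge0.2248-0.1948\,\delta+0.0587\,\delta^2>0,\\
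p_\beta&\ge0.2248-0.0772\,\delta>0,\\
E_0+0.46a^2&\le4.487-2.611\,\delta+0.446\,\delta^2-0.077\,\delta^3 .
\end{aligned} \tag{A1}
$$

For Eq. (16), the bounds on $\gamma_1$ are immediate. The function $E_0$ is decreasing, with $E_0(1/2)>2.93$ and $E_0(1)>1.78$. Moreover, Eq. (A1) gives

$$
0.46\,p-4n_1^2\ge0.0058-0.0162\,\delta+0.0131\,\delta^2>0,
$$

since the discriminant is negative.

For Eq. (17), we split the interval. If $\delta\le1/2$, then $\Gamma_1<1.22$, $a^2\le3/4$ and $E_0>2.93$, so the left side is below $8.5$. If $\delta\ge1/2$, then $\Gamma_1<0.84$, $a^2\le1$ and $E_0>1.78$, so the left side is below $8.8$.

For Eq. (18), we multiply out the bounds (A1) and obtain

$$
\begin{aligned}
415\,p\,p_\beta-(E_0+0.46a^2)^2
&\ge0.83-1.95\,\delta+0.89\,\delta^2+1.139\,\delta^3-0.602\,\delta^4+0.068\,\delta^5-0.006\,\delta^6\\
&\ge0.83-1.95\,\delta+0.89\,\delta^2+0.53\,\delta^3\\
&\ge0.83-2.21\,\delta+1.63\,\delta^2 .
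\end{aligned}
$$

The last step uses $\delta(\delta-0.7)^2\ge0$. The final quadratic is positive because $2.21^2<4\times0.83\times1.63$. This proves Eq. (18).
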